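\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\fin}{\hfill$\Box$\medskip}

\newcounter{ndefinition}
\newcommand{\defi}{\refstepcounter{ndefinition}\noindent\textbf{Definition \thendefinition.\ }}
\newcounter{nrem}
\newcommand{\remarque}{\refstepcounter{nrem}\noindent\textbf{Remark \thenrem.\ }}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
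\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{An exact multiplicity lemma on very general\\ abelian and semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrulefill

\bigskip

\noindent\textbf{R\'esum\'e : } Soit $\Sigma$ une partie finie quelconque, de cardinal pair, d'un sous-groupe de type fini tr\`es g\'en\'eral d'une vari\'et\'e ab\'elienne polaris\'ee tr\`es g\'en\'erale. Pour tout degr\'e et tout ordre, les conditions d'annulation sur $\Sigma$ le long d'un plan tr\`es g\'en\'eral sont de rang maximal. En dimension deux, $\Sigma$ v\'erifie donc l'\'egalit\'e de Nagata. Le cas semi-ab\'elien est aussi trait\'e.

\bigskip

\hrulefill

\bigskip

\noindent\textbf{Abstract: } Let $\Sigma$ be any finite subset of even cardinality of a very general finitely generated subgroup of a very general polarized abelian variety. We prove that the conditions of vanishing on $\Sigma$ along a very general plane have maximal rank, in every degree and to every order. In dimension two it follows that $\Sigma$, which may be an arithmetic progression, satisfies Nagata's equality. The semi-abelian case is also treated.

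\bigskip

\hrulefill

\tableofcontents

\section{Introduction}

\subsection{Introduction}

\noindent This article determines, for very general abelian and semi-abelian varieties, exactly how much a section of a line bundle can vanish along a plane on an even number of points of a finitely generated subgroup. We first describe the problem. Take a projective variety $X$, an ample line bundle $\L$ and a finite set $\Sigma\subset X$. Vanishing to a prescribed order on $\Sigma$ is a system of linear equations on $H^0(X,\L^{\otimes D})$, and it has a non-zero solution when the unknowns outnumber the equations. A multiplicity lemma is a partial converse to this remark. An interpolation lemma says that the equations are independent when there are few of them. The strongest conceivable form of both is that the system has maximal rank.

\medskip

\noindent In algebraic geometry the points of $\Sigma$ are usually chosen independently of one another. The model problem is Nagata's conjecture. Proofs of it, and of its analogue for many very general points on any polarized variety, were recently released by OpenAI \cite{oa1,oa2,oa3}; see \cite{ito,tevelev} for expositions. In transcendence theory the points are far from independent. They lie in a fixed finitely generated subgroup of a commutative algebraic group, so that a set of any size depends on boundedly many parameters. Theorems on independent points say nothing about such sets, and the estimates used instead lose a constant factor.

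\medskip

\noindent Let $\G/\C$ be a connected commutative algebraic group of dimension $g$, let $X$ be its Serre compactification \cite{serre}, and let $\L$ be ample on $X$. Given $\gamma_1,\ldots,\gamma_\ell\in\G(\C)$, put
\[\Gamma_\Z=\Z\gamma_1+\cdots+\Z\gamma_\ell,\qquad
\Gamma(S)=\Bigl\{\sum\nu_k\gamma_k\ :\ \nu_k\in\N,\ \sum \nu_k\leq S\Bigr\}.\]
Let $\EV$ be a subspace of $T_0(\G)$, viewed as a space of invariant vector fields. A section \textit{vanishes to order $T$ along $\EV$} at a point if, in a local trivialization, it is killed at this point by all products of fewer than $T$ elements of $\EV$. The basic estimate is Philippon's \cite{philippon}. We quote it with Nakamaye's constants (\cite{nak}, see \cite[\S 1.1]{nr}).

\medskip

\noindent\textbf{Theorem.} \textit{Let $S,T,D\geq1$. If a non-zero section of $\L^{\otimes D}$ vanishes to order $gT+1$ along $\EV$ on $\Gamma(gS)$, then some algebraic subgroup $H\neq\G$ satisfies}
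\[T^{\dim\EV-\dim(\EV\cap T_0(H))}\,\bigl|(\Gamma(S)+H)/H\bigr|\,\deg_\L(\overline H)\leq D^{\codim H}\deg_\L(X).\]

\noindent On a simple abelian surface, with $\EV=T_0(\G)$ and $\Gamma_\Z$ of rank $\ell$, this misses the count of unknowns and equations by a factor of about $2^{\ell+2}$.

\medskip

\noindent Nakamaye and Ratazzi \cite{nr} reduced the loss by introducing Seshadri constants. On a surface they replace $2T+1$ by $\frac12(1+\sqrt5)T$ and $\Gamma(2S)$ by $\Gamma(S+a)$ with $a=o(S)$. They also show that, when such a section exists with $T^2|\Gamma(S)|>D^2\L^2$, the Seshadri exceptional varieties come from translates of subgroups. Fischler and Nakamaye \cite{fn} obtained interpolation lemmas by the same approach. They point out that an optimal statement would have neither a constant factor nor a larger sumset. Our aim is to prove such a statement, with no error term, when the data are very general and $\dim\EV=2$.

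\subsection{Statement of the results}

\noindent\textbf{Notation: } from now on $g\geq2$, and $\G$ is an extension of an abelian variety $A$ of dimension $g_0\geq1$ by $\G_m^{g-g_0}$. The case $\G=A$ is included. The variety $X$ is a $(\pp^1)^{g-g_0}$-bundle $\mathrm{pr}:X\to A$, with divisors at infinity $X_{g_0+1},\ldots,X_g$. An ample line bundle on $X$ has the form
\[\L=\mathrm{pr}^*\mathcal M\otimes\oo_X\Bigl(\sum_{i>g_0}m_iX_i\Bigr),\]
where $m_i\geq1$ and $\mathcal M$ is ample of type $(m_1,\ldots,m_{g_0})$, with $m_1|\cdots|m_{g_0}$. We call $(m_1,\ldots,m_g)$ the \textit{type} of $\L$. For $D\geq1$ put
\[d_i=Dm_i\quad(i\leq g_0),\qquad d_i=Dm_i+1\quad(i>g_0),\qquad \delta=d_1,\qquad n=d_2\cdots d_g .\]
Then $h^0(X,\L^{\otimes D})=\delta n$. We consider the pairs $(D,T)$ of positive integers which satisfy

\medskip

\begin{tabular}{ll}
\textbf{Hypothesis (H): } & $\delta\leq n$\quad or\quad $T<n$.
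\end{tabular}

\medskip

\noindent This holds for all $D$ and $T$ when $g_0\geq2$, and in particular for abelian varieties. When $g_0=1$ it excludes the obstruction coming from the torus.

\medskip

\noindent Fix $g_0$, $g$, the type and $\ell\geq1$. The data $(\G,\L,\gamma_1,\ldots,\gamma_\ell,\EV)$ are parametrized by a connected complex manifold, described in \S\ref{theta}. \textit{Very general} means outside a countable union of proper closed analytic subsets of this manifold.

\begin{theo}\label{t1} Let $(\G,\L,\gamma_1,\ldots,\gamma_\ell,\EV)$ be very general, with $\dim\EV=2$. Let $\Sigma$ be any finite subset of $\Gamma_\Z$ of even cardinality, and let $D,T\geq1$ satisfy \textnormal{(H)}. Then the sections of $\L^{\otimes D}$ which vanish to order $T$ along $\EV$ on $\Sigma$ form a space of dimension
\[\max\Bigl\{0,\ h^0(X,\L^{\otimes D})-|\Sigma|\,\frac{T(T+1)}2\Bigr\}.\]
\end{theo}

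\noindent Some comments on this statement are in order.

\begin{enumerate}
\item On an abelian surface, $\EV$ is the whole tangent space. The theorem then says that a non-zero section of $\L^{\otimes D}$ with multiplicity at least $T$ on $\Sigma$ exists if and only if
\[|\Sigma|\,T(T+1)<D^2\L^2 .\]
\item One choice of the data works for all $\Sigma$, $D$ and $T$. None of them is required to be large.
\item The set $\Sigma$ may be a set $\Gamma(S)$, for instance the progression $\{0,\gamma,\ldots,S\gamma\}$ with $S$ odd. It may equally well contain no large sumset, in which case Philippon's theorem gives nothing.
\item If $|\Sigma|$ is odd, one removes or adds a point of $\Gamma_\Z$. Under (H), the evaluation map is thus injective when $2h^0(X,\L^{\otimes D})\leq(|\Sigma|-1)T(T+1)$, and surjective when $2h^0(X,\L^{\otimes D})\geq(|\Sigma|+1)T(T+1)$.
\end{enumerate}

\defi The \textit{Seshadri constant} $\e(\Sigma,\L)$ is the infimum of the ratios $\L\cdot C/\sum_{x\in\Sigma}\mult_xC$ over the irreducible curves $C$ which meet $\Sigma$. Following \cite{nr}, an irreducible subvariety $V$ of positive dimension is \textit{Seshadri exceptional} if
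\[\deg_\L V=\e(\Sigma,\L)^{\dim V}\sum_{x\in\Sigma}\mult_xV.\]

\noindent On surfaces Theorem \ref{t1} gives the value of the constant on which the arguments of \cite{nr} and \cite{fn} rest.

\begin{theo}\label{t2} Let $g=2$, let $(\G,\L,\gamma_1,\ldots,\gamma_\ell)$ be very general, and let $\Sigma\subset\Gamma_\Z$ be a non-empty finite set of even cardinality. Put $\alpha=\sqrt{\L^2/|\Sigma|}$.
\begin{enumerate}
\item If $\G$ is an abelian surface, then $\e(\Sigma,\L)=\alpha$.
\item If $\G$ is an extension of an elliptic curve by $\G_m$, then $\e(\Sigma,\L)=\min\{\alpha,m_2\}$. When $m_2<\alpha$, the Seshadri exceptional varieties are exactly the closures of the translates $x+\G_m$, $x\in\Sigma$.
\end{enumerate}
Whenever $\e(\Sigma,\L)=\alpha$, the surface $X$ is Seshadri exceptional. It is then the only such variety if $|\Sigma|\,\L^2$ is not a square.
\end{theo}

\noindent For a line $\EV$ in the tangent space of a surface, an integer analogue $\e_\EV$ of the Seshadri constant is defined and bounded above in \cite[\S7]{nr}. In \S\ref{line} we compute it on very general abelian surfaces (Theorem \ref{t3}).

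\medskip

\noindent These results compare with earlier work as follows.

\begin{enumerate}
\item The estimates of \cite{philippon,nak,nr,fn} hold for every group and every choice of the $\gamma_k$. Ours hold for very general ones, but they are exact.
\item The exact results that we know of concern independent general points. Alexander and Hirschowitz \cite{ah} prove maximal rank on any variety when the degree is large compared with the multiplicities. Zahariuc \cite{zahariuc} proves it for primitive linear systems on very general abelian surfaces, with arbitrary multiplicities. Maximal Seshadri constants are obtained in \cite{oa1,oa2,oa3}. Irrational constants at certain even numbers of points of $\pp^1\times\pp^1$ are obtained in \cite{mmsz}, after work of Laface and Ugaglia. In Theorems \ref{t1} and \ref{t2}, all the points may be multiples of a single one.
\item The degenerations used below are of a known kind. Reduction to sets of monomials and collision of fat points are found in the work of Dumnicki \cite{dumnicki} and Evain \cite{evain}. The proofs of Nagata's conjecture can be read as degenerations to polygons \cite{ito}, and we claim no originality for passing from theta functions to a polygon with a freely chosen slope. Symmetric powers of rank two bundles on curves were applied to such problems by Petrakiev \cite{petrakiev} and by Dionne and Roth \cite{dr}. What we add is a chain of degenerations which keeps the points in a one-parameter subgroup, and the exact solution of the limit problem (Proposition \ref{key}).
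\end{enumerate}

\noindent The limits of the results should be kept in mind. They say nothing about a given group over a number field, so they cannot be used as they stand in a transcendence proof. They do not cover linear groups, nor subspaces $\EV$ of dimension at least $3$. The parity condition cannot simply be dropped. Indeed, on a very general principally polarized abelian surface the Seshadri constant at one point is $4/3<\sqrt2$ by Steffens \cite{steffens}, so both theorems fail for $|\Sigma|=1$. We do not know what happens for odd $|\Sigma|\geq3$, beyond comment 4 after Theorem \ref{t1}.

\medskip

\noindent Section \ref{tools} sets up the parameters and two elementary lemmas. Section \ref{red} reduces Theorem \ref{t1} to a question on the curve $t\mapsto(e^t,t)$ in $\G_m\times\G_a$, which is answered in Section \ref{end}. The last two sections deal with surfaces.

\section{Theta functions and two lemmas}\label{tools}

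\subsection{Theta functions}\label{theta}

\noindent We use the classical analytic description of $\G$ and of the sections of $\L^{\otimes D}$; see \cite{bl} for the abelian part. Write vectors of $\C^g$ as $z=(z',z'')$ with $z'\in\C^{g_0}$. Let $\tau$ be a symmetric complex matrix of size $g_0$ with positive definite imaginary part, and let $\omega$ be a complex $g_0\times(g-g_0)$ matrix. Put $\Lambda=m_1\Z\times\cdots\times m_{g_0}\Z$ and
\[\G=\C^g\big/\bigl(\Z^g+\{(\tau\lambda,{}^t\omega\lambda):\lambda\in\Lambda\}\bigr).\]
Its compactification carries a line bundle $\L_0$ of type $(m_1,\ldots,m_g)$ with the following description. The group $D\Lambda$ acts by translation on the first factor of
\[I_D=\Z^{g_0}\times\prod_{i>g_0}\{0,\ldots,d_i-1\},\]
with $\delta n$ orbits. A basis of $H^0(X,\L_0^{\otimes D})$, pulled back to $\C^g$, consists of the functions
\[\theta_c(z)=\sum_{v\in c}\exp\Bigl(\frac{\pi\ii}{D}\bigl({}^tv'\tau v'+2\,{}^tv'\omega v''\bigr)+2\pi\ii\,v\cdot z\Bigr),\qquad c\in I_D/D\Lambda .\]
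Every pair $(\G,\L)$ of the given type arises from some $(\tau,\omega)$, with $\L$ the pull-back of $\L_0$ under translation by some $z_0\in\C^g$. The functions $\theta_c(z_0+z)$ then form a basis of $H^0(X,\L^{\otimes D})$.

\medskip

\noindent Our parameter space is the connected complex manifold $\mathcal P$ of all tuples
\[(\tau,\omega,z_0,z_1,\ldots,z_\ell,\xi,\eta),\qquad z_k,\xi,\eta\in\C^g .\]
Here $\gamma_k$ is the class of $z_k$, and $\EV=\C\xi+\C\eta$. At a very general point, $\xi$ and $\eta$ are independent and $\Gamma_\Z$ is free with basis $\gamma_1,\ldots,\gamma_\ell$.

\medskip

\defi A \textit{weight} is a non-zero finitely supported function $w:\Z^\ell\to\N$. Its \textit{total} is $r=\sum_\nu w(\nu)$. We denote by $M(D,T,w)$ the matrix with entries
\[\partial_\xi^{\,i}\partial_\eta^{\,j}\theta_c(z_0+\nu_1z_1+\cdots+\nu_\ell z_\ell).\]
Its columns are indexed by $c\in I_D/D\Lambda$. Its rows are indexed by the triples $(\nu,i,j)$ with $\nu\in\Z^\ell$, $0\leq j<T$ and $0\leq i<w(\nu)(T-j)$.

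\medskip

\noindent This matrix has $rT(T+1)/2$ rows and $\delta n$ columns, and its entries are holomorphic on $\mathcal P$.

\begin{prop}\label{main} If $r$ is even and \textnormal{(H)} holds, then $M(D,T,w)$ has maximal rank at some point of $\mathcal P$.
\end{prop}

\noindent It follows that the rank drops only on a proper closed analytic subset. There are countably many triples $(D,T,w)$, so at a very general point all these matrices have maximal rank. When $w$ is the characteristic function of $\Sigma$, the rows express vanishing to order $T$ along $\EV$ on $\Sigma$. Thus Proposition \ref{main} implies Theorem \ref{t1}.

\subsection{Exponential polynomials and lattices}

\noindent The only zero estimate that we need is the following classical one.

\begin{lemm}\label{zero} Let $a_1,\ldots,a_s$ be distinct complex numbers, and let $P_i\in\C[t]$ be polynomials, not all zero, with $\deg P_i<n_i$. Then $\sum P_i(t)e^{a_it}$ has order less than $\sum n_i$ at $t=0$.
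\end{lemm}
\demo The function is not zero. It is killed by $\prod(d/dt-a_i)^{n_i}$, a monic operator of order $\sum n_i$ with constant coefficients.\fin

\begin{lemm}\label{lattice} Let $\oo$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Let $(e_0,e_1)$ be a basis of $K^2$, and put
\[e_0'=a_{00}e_0+a_{01}e_1,\qquad e_1'=a_{10}e_0+a_{11}e_1,\]
where $a_{00},a_{11}\in\oo^\times$, $a_{01}\in\varpi\oo$ and $a_{10}\in\oo$. Let $\beta_0,\ldots,\beta_{T-1}$ be integers with $\beta_{j+1}-\beta_j\in\{0,1\}$. Then, in $\mathrm{Sym}^{T-1}K^2$,
\[\bigoplus_{j=0}^{T-1}\varpi^{\beta_j}\oo\,e_0^{T-1-j}e_1^{j}=\bigoplus_{j=0}^{T-1}\varpi^{\beta_j}\oo\,(e_0')^{T-1-j}(e_1')^{j}.\]
\end{lemm}
\demo The coefficient of $e_0^{T-1-i}e_1^i$ in $(e_0')^{T-1-j}(e_1')^j$ is divisible by $\varpi^{\max\{0,i-j\}}$. Since $\beta_j+\max\{0,i-j\}\geq\beta_i$, the right side is contained in the left side. The inverse of the matrix $(a_{ij})$ satisfies the same hypotheses, which gives the other inclusion.\fin

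\section{Proof of Theorem \ref{t1}: reduction to $\G_m\times\G_a$}\label{red}

\noindent The plan is as follows. We let the periods tend to infinity, so that the theta functions become characters. On a suitable plane, the exponents of these characters fill a parallelogram. We choose its slope so that the vertical sections contain $T$ lattice points, except near the two ends. Contracting the second coordinate then gives polynomials of degree less than $T$ in that coordinate. Finally we make all the points collide along a one-parameter subgroup. The rank can only drop in each limit, so it is enough to prove maximal rank for the limit problem.

\medskip

\noindent In this section we fix $D$ and $T$ with $T\leq n$. Put
\[\sigma=\frac\delta T,\qquad \alpha_j=\lceil\sigma j\rceil\quad(j\in\Z),\qquad
\Pi=\{(a,b)\in\Z^2\ :\ 0\leq b<n,\ \ \sigma b\leq a<\sigma b+\delta\}.\]
For $v\in\Z^g$ let
\[b(v)=v_2+d_2v_3+d_2d_3v_4+\cdots+d_2\cdots d_{g-1}v_g ,\]
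and let $F$ be the set of $v\in\Z^g$ such that $0\leq v_i<d_i$ for all $i\geq2$ and $\sigma b(v)\leq v_1<\sigma b(v)+\delta$. The set $F$ contains exactly one element of each orbit of $D\Lambda$ in $I_D$. The map $v\mapsto(v_1,b(v))$ is a bijection from $F$ to $\Pi$.

\begin{lemm}\label{deg1} There are parameters $(\tau,\omega,z_0)$ depending on $s>0$ with the following property. As $s\to+\infty$, suitable non-zero scalar multiples of the functions $\theta_c(z_0+z)$ converge to the characters $e^{2\pi\ii\,v\cdot z}$, $v\in F$, uniformly on compact subsets of $\C^g$.
\end{lemm}
\demo Consider
\[Q(v)=\Bigl(v_1-\sigma b(v)-\frac\delta2+\frac1{2T}\Bigr)^2+\delta^2\sum_{i=2}^{g_0}\Bigl(v_i-\frac{d_i-1}2\Bigr)^2 .\]
We claim that each $v\in F$ is the only minimum of $Q$ on its orbit. The number $v_1-\sigma b(v)$ lies in $\frac1T\Z\cap[0,\delta)$, so the first square is less than $\delta^2/4$ at $v$. If we change only $v_1$, by a non-zero multiple of $\delta$, this square becomes greater than $\delta^2/4$. If we change some $v_i$ with $2\leq i\leq g_0$ by a non-zero multiple of $d_i$, the second term of $Q$ increases by at least $\delta^2$. This proves the claim.

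Write
\[Q(v)={}^tv'Yv'+2\,{}^tv'\Omega v''+2\,\zeta\cdot v'+Q_0(v'')\]
with $Y$, $\Omega$, $\zeta$ real and $Y$ symmetric. The matrix $Y$ is positive definite. Take $\tau=\ii DsY$, $\omega=\ii Ds\Omega$ and $z_0=(\ii s\zeta,0)$. As $v''$ is constant on an orbit $c$, we get
\[\theta_c(z_0+z)=e^{\pi sQ_0(v'')}\sum_{v\in c}e^{-\pi sQ(v)}e^{2\pi\ii\,v\cdot z}.\]
Divide by the coefficient of the term indexed by the element of $c\cap F$. The sum of the other terms tends to $0$ on compact sets, by dominated convergence.\fin

\noindent For $\rho\neq0$ define an injective linear map $\iota_\rho:\C^2\to\C^g$ by
\[\iota_\rho(t,y)=\frac1{2\pi\ii}\,(t,\ \rho y,\ \rho d_2y,\ \ldots,\ \rho d_2\cdots d_{g-1}y).\]
It pulls the characters of Lemma \ref{deg1} back to the functions $e^{at+\rho by}$, $(a,b)\in\Pi$. Let $V_\rho$ be the span of these functions. We put $x=e^t$ and introduce the space
\begin{equation}\label{defW}
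W=\bigoplus_{j=0}^{T-1}\ \bigoplus_{\alpha_j\leq a<\alpha_{n+T-1-j}}\C\,x^ay^j .
\end{equation}

\begin{lemm}\label{deg2} The space $V_\rho$ has a basis which converges to the monomial basis of $W$ as $\rho\to0$, uniformly on compact subsets of $\C^2$.
\end{lemm}
\demo Fix $a\in\Z$ and put $q=\lfloor a/\sigma\rfloor$. Since $\delta=\sigma T$, we have $(a,b)\in\Pi$ if and only if
\[\max\{0,q-T+1\}\leq b\leq\min\{q,n-1\}.\]
Let $b_a$ be the lower bound, and let $n_a\leq T$ be the number of these integers $b$. The corresponding exponentials have the same span as the functions
\[e^{at+\rho b_ay}\Bigl(\frac{e^{\rho y}-1}\rho\Bigr)^j,\qquad0\leq j<n_a,\]
which tend to $x^ay^j$. Now let $0\leq j<T$. As $T\leq n$, the inequality $j<n_a$ is equivalent to $j\leq q\leq n+T-2-j$. This means $\sigma j\leq a<\sigma(n+T-1-j)$, that is, $\alpha_j\leq a<\alpha_{n+T-1-j}$.\fin

\noindent For $\kappa\in\{0,1\}$, $r\geq1$ and an entire function $\varphi(t,y)$, let $J_{\kappa,r}(\varphi)$ be the family of the numbers
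\[\partial_t^{\,i}\partial_u^{\,j}\bigl[\varphi(t,\kappa t+u)\bigr](0,0),\qquad0\leq j<T,\quad0\leq i<r(T-j).\]
Thus $J_{\kappa,r}(\varphi)=0$ if and only if $\varphi$ lies in the ideal $(y-\kappa t,\,t^r)^T$ of $\C[[t,y]]$.

\begin{lemm}\label{deg3} Let $w$ be a weight of total $r$ and let $\kappa\in\{0,1\}$. At some point of $\mathcal P$, the rank of $M(D,T,w)$ is at least the rank of $J_{\kappa,r}$ on $W$.
\end{lemm}
\demo Let $N$ be the rank of $J_{\kappa,r}$ on $W$. Locally uniform convergence implies convergence of derivatives, and a non-zero minor stays non-zero under a small perturbation. By Lemma \ref{deg2} we can therefore fix $\rho\neq0$ such that $J_{\kappa,r}$ has rank at least $N$ on $V_\rho$. By Lemma \ref{deg1} we can then fix $(\tau,\omega,z_0)$ such that it has rank at least $N$ on the span of the functions $\theta_c(z_0+\iota_\rho(t,y))$. Put
\[\xi=\iota_\rho(1,\kappa),\qquad\eta=\iota_\rho(0,1),\qquad\varphi_{c,j}(t)=\partial_\eta^{\,j}\theta_c(z_0+t\xi).\]
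The matrix $\bigl(\varphi_{c,j}^{(i)}(0)/i!\bigr)$, with rows indexed by $0\leq j<T$ and $0\leq i<r(T-j)$, has rank at least $N$.

Choose a linear form $\chi(\nu)=\sum\chi_k\nu_k$ which is injective on the support of $w$. For $\rho'\neq0$ put $z_k=\rho'\chi_k\xi$. The entries of $M(D,T,w)$ are then the numbers $\varphi_{c,j}^{(i)}(\rho'\chi(\nu))$. For each $j$, list the nodes $\rho'\chi(\nu)$, repeating each one $w(\nu)(T-j)$ times. The list has $r(T-j)$ terms. For $i<r(T-j)$, the divided difference of $\varphi_{c,j}$ at the first $i+1$ terms is a linear combination of the entries of column $c$, with coefficients independent of $c$. It tends to $\varphi_{c,j}^{(i)}(0)/i!$ as $\rho'\to0$. Hence $M(D,T,w)$ has rank at least $N$ for small $\rho'\neq0$.\fin

\section{End of the proof of Theorem \ref{t1}}\label{end}

\noindent We keep the notation of Section \ref{red} and write $r=2h$ with $h\geq1$. It remains to prove an exact multiplicity lemma for the curve $(x,y)=(e^t,t)$.

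\begin{prop}\label{key} Assume $T\leq n$ and $\sigma\leq h$. Then the kernel of $J_{1,2h}$ on $W$ has dimension
\[\max\{0,\ \delta n-hT(T+1)\}.\]
\end{prop}

\noindent Here is the idea. In (\ref{defW}), the conditions at $x=0$ and at $x=\infty$ both become stronger as $j$ grows. We replace the basis $(1,y)$ by two Hermite--Pad\'e forms for the logarithm. In the new basis the conditions at $0$ and at $\infty$ vary in opposite directions, and their variations cancel.

\medskip

\noindent Put $k=\lceil\sigma\rceil-1$. Then
\begin{equation}\label{steps}
0\leq k<h\qquad\text{and}\qquad\alpha_{j+1}-\alpha_j\in\{k,k+1\}\quad\text{for all }j.
\end{equation}
Let $U$ be the space of polynomials
\[p(x)+q(x)y,\qquad p=\sum_{a=0}^{h+k}p_ax^a,\qquad q=\sum_{a=k}^{h}q_ax^a,\]
such that $p(e^t)+q(e^t)t=O(t^{2h})$.

\begin{lemm}\label{pade} The space $U$ has a basis $f=p^f+q^fy$, $\tilde f=p^{\tilde f}+q^{\tilde f}y$ such that
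\begin{equation}\label{ends}
\begin{array}{lll}
q^f_k=0,&q^f_h=1,&p^f_0\neq0,\\[1mm]
q^{\tilde f}_k=1,&q^{\tilde f}_h=0,&p^{\tilde f}_{h+k}\neq0 .
\end{array}
\end{equation}
Moreover $\Delta=p^fq^{\tilde f}-p^{\tilde f}q^f$ is a non-zero constant multiple of $x^k(x-1)^{2h}$.
\end{lemm}
\demo There are $2h+2$ coefficients and $2h$ equations, so $\dim U\geq2$. Consider the three pairs of coefficients
\[(p_0,q_k),\qquad(p_{h+k},q_h),\qquad(q_k,q_h).\]
Suppose that one of these pairs vanishes. Since $k<h$, exactly $2h$ coefficients remain. In each of the three cases, every exponent still allowed in $q$ is also allowed in $p$. Lemma \ref{zero} thus applies with $\sum n_i=2h$, and gives $p=q=0$. So $\dim U=2$, and each pair is a system of coordinates on $U$. Define $f$ and $\tilde f$ by means of the third pair. The first two pairs then give $p^f_0\neq0$ and $p^{\tilde f}_{h+k}\neq0$.

The polynomial $\Delta$ has lowest term $p_0^fx^k$ and degree at most $2h+k$. It equals $q^{\tilde f}f-q^f\tilde f$. Substituting $(x,y)=(e^t,t)$ shows that it vanishes to order at least $2h$ at $x=1$. This gives the last assertion.\fin

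\noindent\textbf{Proof of Proposition \ref{key}: } let $R=\C[x,x^{-1}]$. We identify the polynomials of degree less than $T$ in $y$ over $R$ with $\mathrm{Sym}^{T-1}(R\oplus Ry)$. Such a polynomial $P$ lies in the kernel under study if and only if it satisfies three conditions, located at $x=1$, $x=0$ and $x=\infty$.

\medskip

\noindent\textit{The condition at $x=1$} is $J_{1,2h}(P)=0$. Choose $\psi\in\C[x]$ with $\psi(e^t)=t+O(t^{2h})$, and put
\[\tilde y=y-\psi(x),\qquad\Phi=(x-1)^{2h}.\]
Then $(x-1,\tilde y)$ is a system of formal coordinates at the origin, and $(y-t,t^{2h})=(\tilde y,\Phi)$ in $\C[[t,y]]$. Write $P=\sum_{j<T}P_j\tilde y^{\,j}$ with $P_j\in R$. The condition says that $\Phi^{T-j}$ divides $P_j$ for every $j$. In other words,
\[P\in\Phi\cdot\mathrm{Sym}^{T-1}(R\Phi\oplus R\tilde y).\]
An element $p+qy=(p+q\psi)+q\tilde y$ of $U$ lies in $R\Phi\oplus R\tilde y$. The determinant of $(f,\tilde f)$ in the basis $(\Phi,\tilde y)$ is $\Delta/\Phi$, which is a unit of $R$ by Lemma \ref{pade}. So $(f,\tilde f)$ is another basis of this module. The solutions of the first condition are therefore the polynomials
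\begin{equation}\label{shape}
P=\Phi\sum_{j=0}^{T-1}c_j\,f^{T-1-j}\tilde f^{\,j},\qquad c_j\in R,
\end{equation}
and $P$ determines the $c_j$.

\medskip

\noindent\textit{The condition at $x=0$} is that, for each $j$, the coefficient of $y^j$ in $P$ has order at least $\alpha_j$. We apply Lemma \ref{lattice} to $\oo=\C[[x]]$, with
\[(e_0,e_1)=(1,x^ky),\qquad(e_0',e_1')=(f,\tilde f),\qquad\beta_j=\alpha_j-kj.\]
Its hypotheses hold by (\ref{steps}) and (\ref{ends}). Since $\Phi$ is a unit of $\oo$, the condition becomes
\begin{equation}\label{low}
\ord_0c_j\geq\alpha_j-kj\qquad(0\leq j<T).
\end{equation}

\noindent\textit{The condition at $x=\infty$} is that, for each $i$, the coefficient of $y^i$ in $P$ has degree at most $\alpha_{n+T-1-i}-1$. We apply Lemma \ref{lattice} to $\oo=\C[[x^{-1}]]$, with
\[(e_0,e_1)=(1,x^{-k}y),\qquad(e_0',e_1')=(x^{-h-k}\tilde f,\ x^{-h-k}f),\qquad\beta_i=1-\alpha_{n+T-1-i}-ki.\]
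The hypotheses again follow from (\ref{steps}) and (\ref{ends}). Note that $f$ and $\tilde f$ have changed places. The term of index $j$ in (\ref{shape}) is
\[\Phi\,x^{(h+k)(T-1)}c_j\,(e_0')^{T-1-i}(e_1')^i\qquad\text{with }i=T-1-j.\]
The condition is thus
\[2h+(h+k)(T-1)+\deg c_j\leq\alpha_{n+j}-1+k(T-1-j),\]
which simplifies to
\begin{equation}\label{high}
\deg c_j\leq\alpha_{n+j}-kj-h(T+1)-1\qquad(0\leq j<T).
\end{equation}

\medskip

\noindent By (\ref{shape}), (\ref{low}) and (\ref{high}), the kernel has dimension
\[\sum_{j=0}^{T-1}\max\{0,N_j\},\qquad\text{where }N_j=\alpha_{n+j}-\alpha_j-h(T+1).\]
Each difference $\alpha_{n+j}-\alpha_j$ equals $\lfloor n\sigma\rfloor$ or $\lceil n\sigma\rceil$. So the integers $N_j$ differ from one another by at most $1$, and they are either all non-negative or all non-positive. The dimension is therefore $\max\{0,\sum_jN_j\}$. Finally $\alpha_{b+T}=\alpha_b+\delta$ for every $b$, so that
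\[\sum_{j=0}^{T-1}(\alpha_{n+j}-\alpha_j)=\sum_{b=0}^{n-1}(\alpha_{b+T}-\alpha_b)=\delta n.\]
Hence $\sum_jN_j=\delta n-hT(T+1)$.\fin

\noindent\textbf{Proof of Proposition \ref{main}: } the matrix $M(D,T,w)$ has $hT(T+1)$ rows and $\delta n$ columns. When $T\leq n$ we have $\dim W=\delta n$ by Lemma \ref{deg2}. We distinguish three cases.

\begin{enumerate}
\item Suppose $T\leq n$ and $\sigma\leq h$. Then Proposition \ref{key} and Lemma \ref{deg3}, with $\kappa=1$, give the result.

\item Suppose $T<n$ and $\sigma>h$. The number of powers of $x$ which accompany $y^j$ in (\ref{defW}) is
\[\alpha_{n+T-1-j}-\alpha_j\geq\lfloor\sigma(n+T-1-2j)\rfloor\geq2h(T-j).\]
By Lemma \ref{zero}, any $2h(T-j)$ distinct powers of $x=e^t$ form a basis of $\C[[t]]/(t^{2h(T-j)})$. So $J_{0,2h}$ is surjective on $W$, and we conclude by Lemma \ref{deg3} with $\kappa=0$.

\item Suppose $T\geq n$. Then $\delta\leq n$ by (H), so $\delta/n\leq1\leq h$ and the first case applies to $M(D,n,w)$. As $hn(n+1)>\delta n$, this matrix has rank $\delta n$ at some point. Its rows are among those of $M(D,T,w)$, which therefore has rank $\delta n$ too.
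\end{enumerate}

\noindent This proves Proposition \ref{main}, and with it Theorem \ref{t1}.\fin

\remarque For $T=1$ the space $W$ is spanned by $\delta n$ powers of $x$. By Lemmas \ref{zero} and \ref{deg3}, the conclusion of Proposition \ref{main} then holds for odd $r$ as well. So no parity condition is needed for simple points, or for vanishing to prescribed orders along the line $\C\xi$.

\section{Proof of Theorem \ref{t2}}\label{sesh}

\noindent Let $g=2$ and fix a very general point of $\mathcal P$. We identify $\Z^\ell$ with $\Gamma_\Z$. In view of the next section we work with an arbitrary weight $w$, of support $\Sigma$ and total $r$. Near $x\in\Sigma$, the map $(t,u)\mapsto x+\exp_\G(t\xi+u\eta)$ gives analytic coordinates. Let $\II_w\subset\oo_X$ be the ideal sheaf which is $(u,t^{w(x)})$ at each $x\in\Sigma$ and is trivial elsewhere. Then $M(D,T,w)$ is the matrix of the evaluation map
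\begin{equation}\label{eval}
H^0(X,\L^{\otimes D})\longrightarrow H^0(X,\L^{\otimes D}\otimes\oo_X/\II_w^T).
\end{equation}
Let $\mu:\tilde X\to X$ be a composition of blow-ups of points over $\Sigma$ such that $\II_w\oo_{\tilde X}=\oo_{\tilde X}(-E_w)$ for a divisor $E_w$. Put
\[\e(w)=\max\{s\geq0\ :\ \mu^*\L-sE_w\text{ is nef}\}.\]
If $w$ is the characteristic function of $\Sigma$, then $\e(w)=\e(\Sigma,\L)$. The ideal $(u,t^{w(x)})$ has multiplicity $w(x)$, so $E_w^2=-r$. A nef class has non-negative square, and therefore
\begin{equation}\label{upper}
\e(w)\leq\sqrt{\L^2/r}.
\end{equation}
The next lemma is the usual passage from jets to Seshadri constants (compare \cite[Theorem 5.1.17]{lazarsfeld}).

\begin{lemm}\label{nef} If the map \textnormal{(\ref{eval})} is surjective, then $\e(w)\geq(T-1)/D$.
\end{lemm}
\demo The global sections of $\L^{\otimes D}\otimes\II_w^{T-1}$ map onto $\L^{\otimes D}\otimes\II_w^{T-1}/\II_w^T$. By Nakayama's lemma they generate $\L^{\otimes D}\otimes\II_w^{T-1}$ near $\Sigma$. So the divisor $D\mu^*\L-(T-1)E_w$ has no base point on $\mu^{-1}(\Sigma)$. It thus has non-negative degree on every irreducible curve which meets $\mu^{-1}(\Sigma)$. On any other curve $C$ its degree is $D\,\L\cdot\mu(C)>0$.\fin

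\noindent\textbf{Proof of Theorem \ref{t2}: } let $w$ be a weight with even total $r$. If $\G$ is abelian, then $h^0(X,\L^{\otimes D})=D^2\L^2/2$. Otherwise $\L^2=2m_1m_2$ and
\[h^0(X,\L^{\otimes D})=Dm_1(Dm_2+1)\geq D^2\L^2/2 .\]
Fix $s$ with $0<s<\sqrt{\L^2/r}$, and with $s<m_2$ if $\G$ is not abelian. Put $T=\lfloor sD\rfloor$. For large $D$, hypothesis (H) holds and $rT(T+1)\leq D^2\L^2$. By Proposition \ref{main} the map (\ref{eval}) is surjective. Letting $D$ tend to infinity in Lemma \ref{nef}, we get $\e(w)\geq s$.

Now take for $w$ the characteristic function of $\Sigma$. Together with (\ref{upper}), the bound just proved gives point 1. In the situation of point 2, the fibre of $\mathrm{pr}$ through $x\in\Sigma$ is the closure of $x+\G_m$ and has degree $m_2$. So $\e(\Sigma,\L)\leq m_2$, and $\e(\Sigma,\L)=\min\{\alpha,m_2\}$.

Suppose that $m_2<\alpha$. This means that the integer $m_1'=|\Sigma|m_2/2$ is less than $m_1$. The surface $X$ is not exceptional. Since $\e(\Sigma,\L)=m_2$, no fibre contains two points of $\Sigma$, and the fibres which meet $\Sigma$ are exceptional. It remains to exclude the other curves. The same group, with the same points $\gamma_k$, is obtained for the type $(m_1',m_2)$ by multiplying $\tau$ and $\omega$ by $m_1/m_1'$. This substitution is an automorphism of $\mathcal P$, so we may assume the data very general for all these types at once. A line bundle $\L'$ of type $(m_1',m_2)$ then satisfies $\e(\Sigma,\L')=m_2$. Numerically, $\L$ is the sum of $\L'$ and $m_1-m_1'$ fibres. Hence an irreducible curve $C$ which is not a fibre satisfies
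\[\L\cdot C>\L'\cdot C\geq m_2\sum_{x\in\Sigma}\mult_xC,\]
and it is not exceptional.

Finally, if $\e(\Sigma,\L)=\alpha$, then $X$ is exceptional by definition. An exceptional curve would force $\alpha$ to be rational, and so $|\Sigma|\,\L^2$ to be a square.\fin

\section{Derivations along a line in an abelian surface}\label{line}

\noindent Let $X=\G$ be an abelian surface, and let now $\EV=\C\xi$ be a line. For a finite set $\Sigma$ and $k\geq1$, let $\II_k$ be the ideal sheaf of functions which vanish to order $k$ along $\EV$ on $\Sigma$. It is the ideal $\II_w$ of Section \ref{sesh} for the weight equal to $k$ on $\Sigma$ and to $0$ elsewhere. We write $\mu_k$ and $E_k$ for the corresponding resolution and divisor.

\medskip

\defi (\cite[\S7]{nr}) The number $\e_\EV(\Sigma,\L)$ is the largest integer $k\geq1$ for which $\mu_k^*\L-E_k$ is nef. It is $0$ if there is no such integer.

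\medskip

\noindent Nakamaye and Ratazzi prove that $\e_\EV(\Gamma(S),\L)\leq\L^2/|\Gamma(S)|$. For very general data their bound is attained, up to taking the integer part.

\begin{theo}\label{t3} Let $(\G,\L,\gamma_1,\ldots,\gamma_\ell,\EV)$ be very general, where $\G$ is an abelian surface and $\dim\EV=1$. Let $\Sigma\subset\Gamma_\Z$ be any non-empty finite set.
\begin{enumerate}
\item If $k|\Sigma|$ is even, then for all $D,T\geq1$
\[h^0(X,\L^{\otimes D}\otimes\II_k^T)=\tfrac12\max\{0,\ D^2\L^2-k|\Sigma|\,T(T+1)\}.\]
Moreover, for $s\geq0$, the class $\mu_k^*\L-sE_k$ is nef if and only if $s^2k|\Sigma|\leq\L^2$.
\item Whatever the parity of $|\Sigma|$, we have $\e_\EV(\Sigma,\L^{\otimes D})=\lfloor D^2\L^2/|\Sigma|\rfloor$ for all $D\geq1$.
\end{enumerate}
\end{theo}
\demo Complete $\xi$ by a very general vector $\eta$; the ideal $\II_k$ does not depend on this choice. The formula of point 1 is Proposition \ref{main}, applied to the map (\ref{eval}). The first paragraph of the proof of Theorem \ref{t2}, with (\ref{upper}), gives $\e(w)=\sqrt{\L^2/r}$ for every weight of even total $r$. This is the second assertion of point 1.

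For point 2, let $w$ be the weight which defines $\II_k$, of total $r=k|\Sigma|$. We must show that $D\e(w)\geq1$ if and only if $r\leq D^2\L^2$. Necessity is (\ref{upper}), and sufficiency for even $r$ is point 1. Suppose that $r$ is odd and $r\leq D^2\L^2$. Since $\L^2$ is even, we have $r+1\leq D^2\L^2$. Let $w'$ be obtained by increasing $w$ by $1$ at one point of $\Sigma$. Then $\II_{w'}\subset\II_w$, so the map (\ref{eval}) is surjective for $w$ whenever it is surjective for $w'$. Proposition \ref{main} for $w'$ and Lemma \ref{nef} for $w$ now give, as in the proof of Theorem \ref{t2},
\[\e(w)\geq\sqrt{\L^2/(r+1)}\geq1/D,\]
as required.\fin

\begin{thebibliography}{99}

\bibitem{ah}
J.~Alexander and A.~Hirschowitz.
\newblock An asymptotic vanishing theorem for generic unions of multiple points.
\newblock {\em Invent. Math.}, 140:303--325, 2000.

\bibitem{bl}
C.~Birkenhake and H.~Lange.
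\newblock {\em Complex Abelian Varieties}.
\newblock Springer, second edition, 2004.

\bibitem{dr}
C.~Dionne and M.~Roth.
\newblock Seshadri constants on $\pp^1\times\pp^1$, and applications to the symplectic packing problem.
\newblock Preprint, 2024.

\bibitem{dumnicki}
M.~Dumnicki.
\newblock Cutting diagram method for systems of plane curves with base points.
\newblock {\em Ann. Polon. Math.}, 90:131--143, 2007.

\bibitem{evain}
L.~Evain.
\newblock Computing limit linear series with infinitesimal methods.
\newblock {\em Ann. Inst. Fourier}, 57, 2007.

\bibitem{fn}
S.~Fischler and M.~Nakamaye.
\newblock Seshadri constants and interpolation on commutative algebraic groups.
\newblock {\em Ann. Inst. Fourier}, 64, 2014. arXiv:1205.4088.

\bibitem{ito}
A.~Ito.
\newblock Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies.
\newblock arXiv:2612.12634, 2026.

\bibitem{lazarsfeld}
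R.~Lazarsfeld.
\newblock {\em Positivity in Algebraic Geometry I}.
\newblock Springer, 2004.

\bibitem{mmsz}
G.~Malara, L.~Merta, J.~Szpond and M.~Zieli\'nski.
\newblock Dihedral reflections and an infinite series of irrational Seshadri constants.
\newblock arXiv:2610.01783, 2026.

\bibitem{nak}
M.~Nakamaye.
\newblock Multiplicity estimates on commutative algebraic groups.
\newblock {\em J. Reine Angew. Math.}, 607:217--235, 2007.

\bibitem{nr}
M.~Nakamaye and N.~Ratazzi.
\newblock Lemmes de multiplicit\'es et constante de Seshadri.
\newblock {\em Math. Z.}, 259:915--933, 2008.

\bibitem{oa1}
OpenAI.
\newblock Nagata's conjecture for plane curves.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem{oa2}
OpenAI.
\newblock Maximal Seshadri constants on arbitrary polarized surfaces.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem{oa3}
OpenAI.
\newblock Maximal multipoint Seshadri constants in higher dimensions.
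\newblock Preprint, github.com/openai/math, October 2026.

\bibitem{petrakiev}
I.~Petrakiev.
\newblock Homogeneous interpolation and some continued fractions.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 1, 2014.

\bibitem{philippon}
P.~Philippon.
\newblock Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs.
\newblock {\em Bull. Soc. Math. France}, 114:355--383, 1986.

\bibitem{serre}
J.-P.~Serre.
\newblock Quelques propri\'et\'es des groupes alg\'ebriques commutatifs.
\newblock Appendix to M.~Waldschmidt, {\em Nombres transcendants et groupes alg\'ebriques}, Ast\'erisque 69--70.

\bibitem{steffens}
A.~Steffens.
\newblock Remarks on Seshadri constants.
\newblock {\em Math. Z.}, 227:505--510, 1998.

\bibitem{tevelev}
J.~Tevelev.
\newblock On OpenAI's proof of the Nagata conjecture.
\newblock arXiv:2610.30050, 2026.

\bibitem{zahariuc}
A.~Zahariuc.
\newblock Interpolation of fat points on K3 and abelian surfaces.
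\newblock arXiv preprint.

\end{thebibliography}
\end{document}
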